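\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem1}{Main Theorem (discrete version)}
\newtheorem*{maintheorem2}{Main Theorem (full version)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\fa}{\mathbin{\square}}
\newcommand{\sa}{\mathbin{\lozenge}}
\newcommand{\LUC}{\mathrm{LUC}}

\begin{document}

\title[Involutions and radicals in the second dual]{Involutions and radicals in the second dual of a group algebra}
\author{Claude}
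\date{Autonomous unpublished manuscript}

\begin{abstract}
The second dual of a group algebra $L^1(G)$ is a Banach algebra under each of the two Arens products. In 1979, Duncan and Hosseiniun asked whether the involution of $L^1(G)$ extends to it. We show that it never does when $G$ is infinite. In fact, $L^1(G)^{**}$ then has no ring anti-automorphism, continuous or not, and the two Arens products give non-isomorphic rings.

We also show that the two products have different Jacobson radicals for every non-amenable discrete group, and for every finitely generated group that is not virtually nilpotent. An example shows that Arens irregularity alone does not prevent an involution from extending.
\end{abstract}

\maketitle

\section{Introduction}

The product of a Banach algebra $B$ extends to $B^{**}$ in two natural ways, the Arens products $\fa$ and $\sa$. A continuous involution on $B$ also has a natural extension, but this extension exchanges the two products, so it is an algebra involution only when they agree. By a theorem of Young \cite{Yng}, they never agree when $B$ is the group algebra of an infinite locally compact group $G$. Duncan and Hosseiniun \cite{DH} asked whether the involution of $L^1(G)$ might nevertheless extend to $L^1(G)^{**}$ in some other way. The cases left open so far are all discrete, and we begin with discrete groups:

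\begin{maintheorem1}
Let $G$ be an infinite discrete group. Then
\begin{enumerate}
\item $(\ell^1(G)^{**},\fa)$ is not isomorphic, even as a ring, to $(B^{**},\sa)$ for any Banach algebra $B$.
\item $(\ell^1(G)^{**},\fa)$ has no ring anti-automorphism (in particular, it has no involution).
\end{enumerate}
\end{maintheorem1}

For non-discrete groups, the absence of involutions goes back to Grosser \cite{Gro}. Farhadi and Ghahramani \cite{FG} proved that the natural involution does not extend if $G$ is non-discrete or has an infinite amenable subgroup. They related the general case to a problem about multipliers, which Neufang \cite{Neu} answered negatively. Singh \cite{Sng} excluded involutions for a further class, the subamenable groups; see also \cite{FMS}. As far as we know, the original question has remained open for infinite groups whose amenable subgroups are all finite, and the question of arbitrary involutions has remained open for non-amenable groups in general. Our proof of $(1)$ and $(2)$ makes no use of amenability.

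The approach resembles that of Brian \cite{Brn}. He finds a minimal left ideal of $\beta G$ that is topologically isolated from all small subsets of its complement in the uniform ultrafilters (for countable $G$, a weak $P$-set). The continuity of right translations then turns this isolation into an algebraic property: the ideal is prime. We apply two similar steps to families of translates. Weak $P$-points have translates that are isolated from each other, and this yields a decreasing sequence of idempotents that does not converge. On the other hand, an anti-automorphism would force every such sequence to converge.

If whole left ideals are isolated from their translates, we obtain a second kind of asymmetry. Recall that a group is \emph{ICC} if it is nontrivial and every conjugacy class other than $\{1\}$ is infinite.

\begin{maintheorem2}
Let $G$ be an infinite locally compact group. Then
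\begin{enumerate}
\item $(L^1(G)^{**},\fa)$ is not isomorphic, even as a ring, to $(B^{**},\sa)$ for any Banach algebra $B$.
\item $(L^1(G)^{**},\fa)$ has no ring anti-automorphism (in particular, it has no involution).
\end{enumerate}
If $G$ is discrete and has an ICC quotient, then
\begin{enumerate}
\setcounter{enumi}{2}
\item the radicals of $(L^1(G)^{**},\fa)$ and $(L^1(G)^{**},\sa)$ are different.
\end{enumerate}
\end{maintheorem2}

Young's theorem says that the identity map is not an isomorphism between the two products, and $(1)$ says that no map is. Part $(3)$ concerns a question of Dales and Lau \cite[Chapter 14, Question 3]{DL}. White \cite{Wht} recently showed that the two radicals can differ for a weighted group algebra, with an example on the free group of rank three. By $(3)$, no weight is needed. Its hypothesis holds for every non-amenable group and for every finitely generated group that is not virtually nilpotent (see \cite{FHTV} and the references there).

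Section~\ref{sec:prelims} fixes notation and recalls the facts we need. Section~\ref{sec:discrete} contains the proof of the discrete version, followed by examples that mark its limits. Weak $P$-points give the quickest route to the isolation used there, but the full version needs more control. In Section~\ref{sec:blocks} we therefore produce it by hand, using block recursions like the one in \cite{Brn}. (This also shows that Kunen's theorem on weak $P$-points can be avoided.) The full version is proved in Section~\ref{sec:general}.

\section{Definitions and Preliminaries}\label{sec:prelims}

\subsection*{Arens products and chains}

Let $B$ be a Banach algebra, and let $(a_i)$ and $(b_j)$ be bounded nets in $B$ converging weak$^*$ to $\mu,\nu \in B^{**}$. The \emph{Arens products} are the iterated weak$^*$ limits
$$\mu \fa \nu = \lim_i \lim_j a_ib_j \qquad \text{and} \qquad \mu \sa \nu = \lim_j \lim_i a_ib_j.$$
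$B$ is \emph{Arens regular} if they agree. The second adjoint of a bounded homomorphism is a homomorphism for both products. If $B$ has a bounded approximate identity, then any weak$^*$ cluster point $E$ of it satisfies $\mu \fa E = \mu$ for all $\mu \in B^{**}$ and $E \fa b = b$ for all $b \in B$. We refer to \cite{DL} for these facts.

By the \emph{radical} we mean the Jacobson radical. It contains every left ideal with square zero, and each of its elements has spectral radius $0$.

Suppose that a Banach algebra $M$ is the dual of a Banach space. We say that
\begin{itemize}
\item $M$ is \emph{right-topological} if $x \mapsto xy$ is weak$^*$ continuous for every $y \in M$.
\item $M$ is \emph{left-topological} if $x \mapsto yx$ is weak$^*$ continuous for every $y \in M$.
\item $M$ is \emph{one-sided} if it is right-topological, but is not isomorphic as a ring to any left-topological Banach algebra.
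\end{itemize}
Ring homomorphisms are only required to be additive and multiplicative. The algebra $(B^{**},\fa)$ is always right-topological, and $(B^{**},\sa)$ is always left-topological. Unless we say otherwise, $B^{**}$ carries the product $\fa$.

\begin{proposition}\label{prop:onesided}
If $M$ is one-sided, then $M$ is not ring isomorphic to any algebra $(B^{**},\sa)$, and $M$ has no ring anti-automorphism.
\end{proposition}
\begin{proof}
The first assertion is immediate. An anti-automorphism is an isomorphism from $M$ onto the opposite algebra of $M$, and that algebra is left-topological.
\end{proof}

A \emph{chain} in a Banach algebra is a bounded sequence $(e_n)_{n \in \w}$ such that
$$e_me_n = e_ne_m = e_n \qquad \text{whenever } m < n.$$
The $e_n$ need not be idempotent. A chain in a right-topological algebra is \emph{divergent} if it does not converge in the weak$^*$ topology. If $B_0$ is a closed subalgebra of $B$, then by the Hahn--Banach theorem a divergent chain in $B_0^{**}$ is also a divergent chain in $B^{**}$.

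\subsection*{$\beta G$ inside the second dual}

Let $G$ be a discrete group. For $\mu,\nu \in \ell^1(G)^{**}$ and $f \in \ell^\infty(G)$, we have
\begin{align*}
\pair{\mu \fa \nu}{f} & = \pair{\mu}{\, g \mapsto \pair{\nu}{h \mapsto f(gh)}}, \\
\pair{\mu \sa \nu}{f} & = \pair{\nu}{\, h \mapsto \pair{\mu}{g \mapsto f(gh)}}.
\end{align*}
A \emph{mean} is a positive element of $\ell^1(G)^{**}$ of norm $1$. The means form a weak$^*$ compact convex semigroup, and they span $\ell^1(G)^{**}$.

As usual, $\beta G$ is the space of ultrafilters on $G$, $G^* = \beta G \setminus G$, and $\closure{X} = \set{p \in \beta G}{X \in p}$ for $X \sub G$. We identify $p \in \beta G$ with the mean $f \mapsto \lim_p f$. Then $\beta G$ is closed under $\fa$, which restricts to the usual product $pq$ of ultrafilters. The map $p \mapsto pq$ is continuous for each $q \in \beta G$, and $p \mapsto gp$ is continuous for each $g \in G$.

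We use two standard facts (see \cite{HS}). Every nonempty closed subsemigroup of $\beta G$ contains an idempotent, by the Ellis--Numakura lemma. Also, $G$ acts freely on $\beta G$: if $g \neq 1$, then $gp \neq p$ for every $p$.

A point $p \in G^*$ is a \emph{weak $P$-point} if it is not in the closure of any countable subset of $G^* \setminus \{p\}$.

\begin{proposition}\label{prop:kunen}
If $G$ is countably infinite, then $G^*$ contains uncountably many weak $P$-points.
\end{proposition}
\begin{proof}
Kunen \cite{Kun} proved that there is one. Permutations of $G$ preserve weak $P$-points, so every member of an uncountable almost disjoint family of infinite subsets of $G$ belongs to one.
\end{proof}

\subsection*{Locally compact groups}

For a locally compact group $G$, let $\LUC(G)$ be the space of bounded continuous functions $f$ such that $\sup_y |f(vy)-f(y)| \to 0$ as $v \to 1$. The displayed formula for $\fa$ makes $\LUC(G)^*$ a right-topological Banach algebra. Thus, writing $G_d$ for $G$ with the discrete topology, restriction gives a multiplicative map $\beta G_d \to \LUC(G)^*$.

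\begin{proposition}\label{prop:section}
The restriction map $\rho: L^1(G)^{**} \to \LUC(G)^*$ is a weak$^*$ continuous homomorphism, and there is a bounded homomorphism $\sigma: \LUC(G)^* \to L^1(G)^{**}$ such that $\rho \circ \sigma$ is the identity.
\end{proposition}
\begin{proof}
This is well known; see, e.g., \cite{GLL}. The product $\mu \fa \nu$ depends only on $\mu$ and $\rho(\nu)$, and one sets $\sigma(\rho(\nu)) = E \fa \nu$, with $E$ as above.
\end{proof}

\section{The main theorem (discrete version)}\label{sec:discrete}

The proof has two independent halves. The first applies to any right-topological algebra, and we will use it again in Section~\ref{sec:general}.

\begin{proposition}\label{prop:chains}
A right-topological Banach algebra that contains a divergent chain is one-sided.
\end{proposition}

Since our isomorphisms may be discontinuous, we first check that they cannot make a chain unbounded. The argument is that of the main boundedness theorem of Bade and Curtis \cite{BC}.

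\begin{lemma}\label{lem:bounded}
Let $\theta: M \to N$ be a ring homomorphism between Banach algebras. If $(e_n)$ is a chain in $M$, then $(\theta(e_n))$ is bounded.
\end{lemma}
\begin{proof}
Suppose not. Going through the pairs $(i,j) \in \w \times \w$ one at a time, we can choose integers $1 \leq m_{ij} < n_{ij}$ so that the intervals $[m_{ij}-1,n_{ij}+1]$ are pairwise disjoint and the elements $d_{ij} = e_{m_{ij}} - e_{n_{ij}}$ satisfy
$$\norm{\theta(d_{ij})} \geq 4^{i+j}.$$
Let $u_{ij} = e_{m_{ij}-1} - e_{n_{ij}+1}$. The relations defining a chain give $d_{ij}u_{ij} = d_{ij}$, and $d_{ij}u_{kl} = 0$ whenever $(i,j) \neq (k,l)$.

The $d_{ij}$ and $u_{ij}$ are uniformly bounded, so the following series converge in $M$. Put $a_i = \sum_j 2^{-j}d_{ij}$, choose $j(i)$ with $2^{j(i)} \geq \norm{\theta(a_i)}$, and put $b = \sum_i 2^{-i}u_{i\,j(i)}$. Then $d_{i\,j(i)} = 2^{i+j(i)}a_ib$. Because $\theta$ is additive and multiplicative,
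$$4^{i+j(i)} \leq \norm{\theta(d_{i\,j(i)})} \leq 2^{i+j(i)}\norm{\theta(a_i)}\norm{\theta(b)} \leq 2^i4^{j(i)}\norm{\theta(b)}.$$
Hence $\norm{\theta(b)} \geq 2^i$ for every $i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
Let $M$ be right-topological, let $N$ be left-topological, and let $\theta: M \to N$ be a ring isomorphism. We show that every chain $(e_n)$ in $M$ converges.

By Lemma~\ref{lem:bounded}, the sequence $(\theta(e_n))$ has a weak$^*$ cluster point $y \in N$. Let $x = \theta^{-1}(y)$. For each $m$, the set $\set{z \in N}{\theta(e_m)z = z}$ is weak$^*$ closed and contains $\theta(e_n)$ for all $n > m$. It therefore contains $y$, and so
$$e_mx = x \qquad \text{for every } m.$$

Let $w$ be any weak$^*$ cluster point of $(e_n)$ in $M$. We compute $wx$ in two ways. The set $\set{z \in M}{zx = x}$ is weak$^*$ closed and contains every $e_m$. Thus $wx = x$.

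Next, for each $m$ the weak$^*$ closed set $\set{z \in M}{ze_m = z}$ contains $e_n$ for all $n > m$, so $we_m = w$. This means that the weak$^*$ closed set $\set{z \in N}{\theta(w)z = \theta(w)}$ contains every $\theta(e_m)$. It therefore contains $y$, and $wx = w$.

Hence $w = x$. The bounded sequence $(e_n)$ has only one cluster point, so it converges.
\end{proof}

The second half is to find a divergent chain. Infinite decreasing sequences of idempotents in $\beta G$ are known to exist (see \cite{HS}). We give a full construction, in a form that can be carried over to locally compact groups.

Let $G$ be a group, let $1 \in X \sub G$, and let $\varphi: X \to \w$ satisfy $\varphi(1) = 0$. For $n \in \w$, put $Y_n = \varphi^{-1}(n)$ and
$$T_n = \set{p \in \beta G}{gp \in \closure{Y_{\max(\varphi(g),n)}} \text{ for every } g \in X}.$$
We call $\varphi$ a \emph{labelling} in $G$ if every $T_n$ is nonempty.

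\begin{lemma}\label{lem:labelling}
If $\varphi$ is a labelling in $G$, then there is a chain $(e_n)$ of idempotents in $\beta G$ such that $Y_n \in e_n$ for every $n$.
\end{lemma}
\begin{proof}
Each $T_n$ is closed, and taking $g = 1$ shows that $T_n \sub \closure{Y_n}$. We claim that
$$T_mT_n \sub T_{\max(m,n)}.$$
Fix $p \in T_m$, $q \in T_n$, and $g \in X$, and let $k = \max(\varphi(g),m)$. Then $gp \in \closure{Y_k}$, and $hq \in \closure{Y_{\max(k,n)}}$ for every $h \in Y_k$. Right translation by $q$ is continuous, so $gpq \in \closure{Y_{\max(k,n)}}$. This proves the claim.

In particular $T_0$ is a closed subsemigroup, and it contains an idempotent $e_0$. Given an idempotent $e_n \in T_n$, the set $T_{n+1}e_n$ is a closed subsemigroup of $T_{n+1}$. Choose an idempotent $t$ in it, and note that $te_n = t$. Let $e_{n+1} = e_nt \in T_{n+1}$. Then $e_{n+1}e_{n+1} = e_ntt = e_{n+1}$ and $e_ne_{n+1} = e_{n+1}e_n = e_{n+1}$. The remaining relations follow by induction.
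\end{proof}

\begin{lemma}\label{lem:weakP}
There is a labelling in every infinite group.
\end{lemma}
\begin{proof}
A labelling in a subgroup of $G$ is a labelling in $G$, so we may assume that $G$ is countable. By Proposition~\ref{prop:kunen}, there are weak $P$-points $p_n$, $n \in \w$, lying in different $G$-orbits. Since the action is free, the points $gp_n$, for $(g,n) \in G \times \w$, are distinct. All of them are weak $P$-points, so none is in the closure of the others. Thus each $gp_n$ has a member that belongs to none of the others. Listing these sets in a sequence, and removing from each the union of its predecessors, we get pairwise disjoint sets $X_{g,n} \in gp_n$.

Enumerate $G$ in order type $\w$, beginning with $1$. After deleting finitely many points from each $X_{g,n}$, we may assume that all of its elements come after $g$. Define $\varphi: G \to \w$ by recursion along the enumeration:
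$$\varphi(x) = \begin{cases} \max(\varphi(g),n) & \text{if } x \in X_{g,n}, \\ 0 & \text{if $x$ is in none of these sets.} \end{cases}$$
Then $\varphi(1) = 0$ and $X_{g,n} \sub Y_{\max(\varphi(g),n)}$ for all $g$ and $n$. Hence $p_n \in T_n$.
\end{proof}

Together with Proposition~\ref{prop:onesided}, the next theorem gives both parts of the discrete version.

\begin{theorem}\label{thm:discrete}
If $G$ is an infinite discrete group, then $\ell^1(G)^{**}$ contains a divergent chain and is one-sided.
\end{theorem}
\begin{proof}
Take a labelling from Lemma~\ref{lem:weakP} and the corresponding chain from Lemma~\ref{lem:labelling}. Let $f \in \ell^\infty(G)$ be equal to $(-1)^n$ on $Y_n$. Then $\pair{e_n}{f} = (-1)^n$, so the chain is divergent, and Proposition~\ref{prop:chains} applies.
\end{proof}

We close this section with two examples. First, the theorem fails for weighted group algebras. With the weight $1+|n|$ on $\Z$ one gets an Arens regular Banach $*$-algebra \cite{CrY}, so its involution extends to the second dual. Second, one might hope to deduce the answer to the question of Duncan and Hosseiniun from Young's theorem alone. This cannot be done.

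\begin{proposition}
There is a commutative Banach $*$-algebra $B$ that is not Arens regular, but whose involution extends to a continuous involution of $B^{**}$.
\end{proposition}
\begin{proof}
Let $B$ be the $\ell^1$-sum $\ell^1(\N) \oplus \ell^1(\N) \oplus \ell^1(\N^2)$, with complex conjugation as its involution and with the product
$$(a,b,c)(a',b',c') = (0,0,a \otimes b' + a' \otimes b).$$
For $\mu,\nu \in \ell^1(\N)^{**}$ and $f \in \ell^\infty(\N^2)$, define
$$\pair{\mu \ltimes \nu}{f} = \pair{\mu}{i \mapsto \pair{\nu}{f(i,\cdot)}}, \qquad \pair{\mu \rtimes \nu}{f} = \pair{\nu}{j \mapsto \pair{\mu}{f(\cdot,j)}}.$$
Then $(\mu,\nu,\xi) \fa (\mu',\nu',\xi') = (0,0,\mu \ltimes \nu' + \mu' \rtimes \nu)$. If $\mu$ and $\nu$ vanish on $c_0$, then $\mu \ltimes \nu$ is carried by $\{i<j\}$ and $\mu \rtimes \nu$ is carried by $\{i>j\}$. So $\fa$ is not commutative, and $B$ is not Arens regular.

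Regard elements of the second duals as Radon measures on $\beta\N$ and $\beta(\N^2)$, and let $\mu_s$ be the restriction of $\mu$ to $\N^* = \beta\N \setminus \N$. Let $V$ be the band of measures on $\beta\N \times \beta\N$ that are absolutely continuous with respect to some product of two measures on $\N^*$. Then $V$ is the projective tensor square of the space of measures on $\N^*$. So there is a bounded operator $D: V \to \ell^1(\N^2)^{**}$ with $D(\mu_s \otimes \nu_s) = \mu_s \rtimes \nu_s - \mu_s \ltimes \nu_s$. Since $\ltimes$ and $\rtimes$ agree when either factor is in $\ell^1(\N)$,
$$D(\mu_s \otimes \nu_s) = \mu \rtimes \nu - \mu \ltimes \nu.$$

Define $P: \ell^1(\N^2)^{**} \to V$ as follows: multiply by $\operatorname{sgn}(j-i)$, push forward to $\beta\N \times \beta\N$, and apply the band projection onto $V$. Then $P$ vanishes on $\ell^1(\N^2)$, and
$$P(\mu \ltimes \nu) = \mu_s \otimes \nu_s, \qquad P(\mu \rtimes \nu) = -\mu_s \otimes \nu_s.$$
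In particular $PD = -2I$. It follows that $\Theta = I + DP$ satisfies $\Theta^2 = I$, fixes $\ell^1(\N^2)$ pointwise, and exchanges $\mu \ltimes \nu$ with $\mu \rtimes \nu$. It also commutes with conjugation. The required involution is $(\mu,\nu,\xi) \mapsto (\bar\mu,\bar\nu,\Theta\bar\xi)$.
\end{proof}

\section{Two lemmas on blocks}\label{sec:blocks}

In \cite[Lemma 5.1]{Brn}, disjoint left ideals are obtained by recursively placing translates of larger and larger sets into disjoint blocks. Here we use two similar recursions. The first gives a labelling whose domain we can control.

\begin{lemma}\label{lem:blocks}
Let $(x_k)_{k \in \w}$ be a sequence in a group $G$. Put $X_0 = \{1\}$ and $X_{k+1} = X_k \cup X_kx_k$, and suppose that $X_k \cap X_kx_k = \emptyset$ for every $k$. Then there is a labelling in $G$ with domain $X = \bigcup_k X_k$.
\end{lemma}
\begin{proof}
Fix $c: \w \to \w$ taking each value infinitely often. Let $\varphi(1) = 0$, and extend $\varphi$ from $X_k$ to $X_{k+1}$ by setting $\varphi(gx_k) = \max(\varphi(g),c(k))$ for $g \in X_k$. Every $g \in X$ lies in all but finitely many $X_k$. So $T_n$ contains every free ultrafilter containing the infinite set $\set{x_k}{c(k) = n}$.
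\end{proof}

The second recursion, a variant of Brian's, isolates two left ideals from all of their right translates. This is impossible in an abelian group, where each left ideal is its own right translate. The way we use the ICC property is borrowed from the ``switching elements'' of \cite{FHTV}.

\begin{lemma}\label{lem:icc}
Let $Q$ be an ICC group. There are $p_1,p_2 \in \beta Q$ and pairwise disjoint sets $X_{i,h} \sub Q$, for $i \in \{1,2\}$ and $h \in Q$, such that
$$X_{i,h} \in gp_ih \qquad \text{for all } g,h \in Q \text{ and } i \in \{1,2\}.$$
\end{lemma}
\begin{proof}
Let $\kappa = |Q|$, which is infinite. Given a nonempty finite $F \sub Q$, let $W_F$ be the set of all $x$ such that $(g,h) \mapsto gxh$ is injective on $F \times F$. We claim that $|W_F| = \kappa$.

If $x \notin W_F$, then $xtx^{-1} = s$ for some $t \in FF^{-1} \setminus \{1\}$ and $s \in F^{-1}F$. For fixed $s$ and $t$, the set of such $x$ is empty or a left coset of the centralizer of $t$, and this centralizer has infinite index. So $Q \setminus W_F$ is covered by finitely many cosets of subgroups of infinite index. By Neumann's lemma \cite{Nmn}, finitely many such cosets cannot cover $Q$. Hence for each $g \in Q$ there is some $x$ with $x \in W_F$ and $gx \in W_F$. Thus $Q = W_FW_F^{-1}$, which proves the claim.

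List in order type $\kappa$ all pairs $(F,i)$, with $F$ as above and $i \in \{1,2\}$. By recursion, choose $x_{F,i} \in W_F$ so that the blocks $Fx_{F,i}F$ are pairwise disjoint. The blocks are finite, so each step excludes fewer than $\kappa$ elements, and the claim allows us to continue. Let
$$X_{i,h} = \bigcup_{F \ni h} Fx_{F,i}h.$$
These sets are pairwise disjoint, because the blocks are disjoint and $x_{F,i} \in W_F$.

Finally, let $p_i$ be an ultrafilter containing $\set{x_{F,i}}{F \supseteq F_0}$ for every finite $F_0 \sub Q$. If $g,h \in F$, then $gx_{F,i}h \in X_{i,h}$. Therefore $X_{i,h} \in gp_ih$.
\end{proof}

\section{The main theorem (full version)}\label{sec:general}

For parts $(1)$ and $(2)$, it remains to find a divergent chain in $L^1(G)^{**}$. The non-compact and compact cases need different chains.

\begin{lemma}\label{lem:noncompact}
If $G$ is locally compact but not compact, then both $\LUC(G)^*$ and $L^1(G)^{**}$ contain divergent chains.
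\end{lemma}
\begin{proof}
Fix a compact symmetric neighborhood $V$ of $1$. With the notation of Lemma~\ref{lem:blocks}, choose each $x_k$ outside the compact set $X_k^{-1}V^2X_k$. Then $X_k \cap X_kx_k = \emptyset$, and by induction $gh^{-1} \notin V^2$ for all distinct $g,h \in X$. So the sets $Vg$, for $g \in X$, are pairwise disjoint.

Lemma~\ref{lem:blocks} gives a labelling $\varphi$ with domain $X$, and Lemma~\ref{lem:labelling} gives a chain $(e_n)$ in $\beta G_d$ with $\varphi^{-1}(n) \in e_n$. Let $\psi$ be a continuous function supported in $V$ with $\psi(1) = 1$, and put
$$f(y) = \sum_{g \in X}(-1)^{\varphi(g)}\psi(yg^{-1}).$$
The summands have disjoint supports, so
$$\sup_y |f(vy)-f(y)| \leq 2\sup_y |\psi(vy)-\psi(y)|,$$
and $f \in \LUC(G)$. Since $\pair{e_n}{f} = (-1)^n$, the restrictions of the $e_n$ form a divergent chain in $\LUC(G)^*$.

The map $\sigma$ of Proposition~\ref{prop:section} carries this chain to a chain in $L^1(G)^{**}$. The new chain is divergent because its image under the weak$^*$ continuous map $\rho$ is divergent.
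\end{proof}

\begin{lemma}\label{lem:compact}
Let $B$ be an infinite-dimensional, weakly sequentially complete Banach algebra with a bounded approximate identity. Suppose $Z$ is a set of central idempotents of $B$ such that the ideals $zB$, for $z \in Z$, are finite-dimensional, are directed by inclusion, and have dense union. Then $B^{**}$ contains a divergent chain.
\end{lemma}
\begin{proof}
Let $B_0 = \bigcup_{z \in Z}zB$. By density, $B$ has an approximate identity in $B_0$, bounded by some constant $K$. We choose $z_n \in Z$ and $u_n \in B_0$ recursively, with $z_0$ arbitrary. Given $z_n$, pick $v \in B_0$ with $\norm{v} \leq K$ and $\norm{z_n - vz_n} \leq 1$, and let
$$u_n = v + z_n - vz_n.$$
Then $\norm{u_n} \leq K+1$ and $u_nz_n = z_nu_n = z_n$. Pick $z_{n+1}$ so that $z_{n+1}B$ contains $u_n$ and properly contains $z_nB$.

If $m < n$ then $u_m \in z_nB$, so $u_mu_n = u_nu_m = u_m$. Let $E \in B^{**}$ be a weak$^*$ cluster point of the approximate identity. Since $E \fa E = E$ and $E$ acts as an identity on $B$, the elements $e_n = E - u_n$ form a chain.

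Suppose this chain converges. Then $(u_n)$ is weakly Cauchy, so it has a weak limit $u \in B$, and $uz_k = z_k$ for every $k$. Choose $z \in Z$ and $v \in zB$ with $\norm{u-v} < 1$. For each $k$, the element $t = z_k - zz_k$ satisfies $ut = t$ and $vt = 0$. Thus $t = (u-v)t$, which forces $t = 0$. So the finite-dimensional space $zB$ contains the strictly increasing sequence of spaces $z_kB$, a contradiction.
\end{proof}

By Proposition~\ref{prop:onesided}, parts $(1)$ and $(2)$ are contained in the following theorem:

\begin{theorem}\label{thm:general}
If $G$ is an infinite locally compact group, then $L^1(G)^{**}$ is one-sided.
\end{theorem}
\begin{proof}
If $G$ is not compact, use Lemma~\ref{lem:noncompact}. If $G$ is compact, then Lemma~\ref{lem:compact} applies to $L^1(G)$ by the Peter--Weyl theorem: take $Z$ to consist of the sums $\sum_{\pi \in \Sigma}(\dim \pi)\chi_\pi$, where $\Sigma$ is a finite set of inequivalent irreducible representations and $\chi_\pi$ is the character of $\pi$. In both cases there is a divergent chain, and Proposition~\ref{prop:chains} finishes the proof.
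\end{proof}

For part $(3)$ we pass to minimal left ideals in the semigroup of means. The next lemma belongs to the structure theory of compact affine semigroups (see \cite{BJM}). We use it where Civin and Yood \cite{CY} use invariant means to find elements of the radical.

\begin{lemma}\label{lem:means}
Let $G$ be a discrete group, let $\mathcal P$ be its semigroup of means, and let $q \in \beta G$. There is some $m \in \mathcal P \fa q$ such that $m \fa \nu \fa m = m$ for every $\nu \in \mathcal P$.
\end{lemma}
\begin{proof}
The set $\mathcal P \fa q$ is a compact convex left ideal of $\mathcal P$. By Zorn's lemma, it contains a minimal nonempty compact convex left ideal $C$. Fix $c \in C$. The continuous affine map $x \mapsto x \fa c$ sends $C$ into $C$, so it has a fixed point there by the Markov--Kakutani theorem. Its fixed points in $C$ form a compact convex left ideal, which must be all of $C$. Thus $x \fa c = x$ for all $x,c \in C$. Now take any $m \in C$, and apply this with $x = m$ and $c = \nu \fa m$.
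\end{proof}

The last step of the next proof is a familiar way of getting cancellation from disjoint translates; compare \cite{FP}.

\begin{theorem}\label{thm:radicals}
Let $G$ be a discrete group with an ICC quotient, and let $A = \ell^1(G)^{**}$. There is some $u \in A$ such that $u \fa A \fa u = \{0\}$, while $u$ has spectral radius $2$ in $(A,\sa)$. Thus $u$ is in the radical of $(A,\fa)$ but not in the radical of $(A,\sa)$.
\end{theorem}
\begin{proof}
Let $Q$ be an ICC quotient of $G$. The quotient map induces a contraction $\pi: A \to \ell^1(Q)^{**}$ that is a homomorphism for both products, takes means to means, and maps $\beta G$ onto $\beta Q$. Take $p_i$ and $X_{i,h}$ from Lemma~\ref{lem:icc}, and choose $q_i \in \beta G$ with $\pi(q_i) = p_i$. Let $m \in \mathcal P \fa q_1$ be as in Lemma~\ref{lem:means}, and put
$$u = m - m \fa q_2.$$

For every mean $\nu$,
$$u \fa \nu \fa m = m \fa \nu \fa m - m \fa (q_2 \fa \nu) \fa m = m - m = 0,$$
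and so $u \fa \nu \fa u = 0$. The means span $A$, so $u \fa A \fa u = \{0\}$. Hence $A \fa u$ is a left ideal with square zero, and it contains $u$ because $A$ is unital.

Now write $\pi(u) = \mu_1 - \mu_2$, where $\mu_1 = \pi(m)$ and $\mu_2 = \pi(m) \fa p_2$. For each $i$ there is a mean $\nu_i$ on $Q$ with $\mu_i = \nu_i \fa p_i$. Fix $h \in Q$. Since $X_{i,h} \in gp_ih$ for every $g \in Q$, the formula for $\fa$ shows that the mean $\mu_i \fa h$ gives mass $1$ to $X_{i,h}$.

Given $f \in \ell^\infty(Q)$, let $f^\sharp$ be equal to $f(h)$ on $X_{1,h}$, to $-f(h)$ on $X_{2,h}$, and to $0$ off these sets. The sets are disjoint, so $f^\sharp$ is well defined and $\norm{f^\sharp} \leq \norm{f}$. By the previous paragraph,
$$\pair{\pi(u)}{\, g \mapsto f^\sharp(gh)} = 2f(h) \qquad \text{for every } h \in Q.$$
The formula for $\sa$ now gives $\pair{\pi(u) \sa \xi}{f^\sharp} = 2\pair{\xi}{f}$ for every $\xi \in \ell^1(Q)^{**}$. Therefore $\norm{\pi(u) \sa \xi} \geq 2\norm{\xi}$, and the $k$th $\sa$-power of $\pi(u)$ has norm at least $2^k$. The same is true of $u$, because $\pi$ is a contractive homomorphism. As $\norm{u} \leq 2$, the spectral radius of $u$ in $(A,\sa)$ is $2$.
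\end{proof}

Theorem~\ref{thm:radicals} is part $(3)$, so the proof of the main theorem is complete. The chains we have built also settle the involution problem for several related algebras. Recall that a semigroup is \emph{weakly cancellative} if all of its left and right translations are finite-to-one.

\begin{proposition}
Each of the following algebras is one-sided, and therefore has no involution:
\begin{enumerate}
\item $\LUC(G)^*$, for a non-compact locally compact group $G$.
\item the second dual of the measure algebra $M(G)$, for an infinite locally compact group $G$.
\item the second dual of the Fourier algebra $A(G)$, for a discrete group $G$ with an infinite amenable subgroup.
\item $\ell^1(S)^{**}$, for an infinite weakly cancellative semigroup $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we find a divergent chain and apply Proposition~\ref{prop:chains}. For $(1)$, this is Lemma~\ref{lem:noncompact}. For $(2)$, apply Theorem~\ref{thm:discrete} to the closed subalgebra $\ell^1(G_d)$ of $M(G)$.

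For $(3)$, let $H$ be an infinite amenable subgroup. Then $A(H)$ is a closed subalgebra of $A(G)$. It has a bounded approximate identity by Leptin's theorem, and it is weakly sequentially complete because it is the predual of a von Neumann algebra. Apply Lemma~\ref{lem:compact}, with $Z$ the set of characteristic functions of finite subsets of $H$.

For $(4)$, suppose first that $S$ contains a copy of $(\N,+)$. Lemma~\ref{lem:blocks}, with $x_k = 2^k$ in $\Z$, gives a labelling with domain $\N \cup \{0\}$. The terms $e_n$, $n \geq 1$, from Lemma~\ref{lem:labelling} then form a divergent chain in $\beta\N$. Next, if $S$ contains a chain of distinct idempotents, then that chain is itself divergent. If neither case occurs, then every element of $S$ has an idempotent power, and there is an idempotent $e$ that is the only idempotent in $eSe$. So $eSe$ is a group. It is infinite because $s \mapsto ese$ is finite-to-one, and Theorem~\ref{thm:discrete} applies to it.
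\end{proof}

Parts $(1)$ and $(2)$ of the main theorem hold for every infinite group, but part $(3)$ needs some hypothesis. If $G$ is abelian, then $\sa$ is the opposite of $\fa$, and the two radicals coincide. We have not determined whether our hypothesis is the exact one.

\begin{question}
If a discrete group $G$ has no ICC quotient, must the two Arens products on $\ell^1(G)^{**}$ have the same radical?
\end{question}

\end{document}
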